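\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cS}{\mathcal{S}}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\tct}[1]{\varSigma(#1)}

\begin{document}

\title{\textbf{A short hardness proof for shared multi-processor scheduling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In shared multi-processor scheduling a job may run at the same time on its own processor and on one of several shared processors, and the weighted sum of these overlaps is maximized. Dereniowski and Kubiak proved that the problem is strongly NP-hard, even if the weight of every job equals its processing time. We give a short, self-contained proof of their theorem. It requires no structure theory of optimal schedules and no exchange arguments. Instead it uses one family of linear inequalities, valid for all feasible schedules, and one completion of a square. The same inequalities give brief proofs that some optimal schedule is synchronized and that the case of equal weights is solvable in $O(n\log n)$ time.
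\end{abstract}

\textbf{Keywords:} scheduling, divisible jobs, shared processors, strong NP-hardness

\section{Introduction}

A job that can be divided finishes sooner if its parts run in parallel. This is the premise of divisible load scheduling in computing (Drozdowski~\cite{D09}) and of models in which several manufacturers pass parts of their orders to a common subcontractor (Vairaktarakis~\cite{V13}). In the latter setting a job saves exactly the time during which its private processor and the shared one both work on it. This time is called its overlap.

Vairaktarakis and Aydinliyim~\cite{VA07} maximize the total overlap for one shared processor without preemption. Their solution takes the jobs from shortest to longest and is \emph{synchronized}, which means that the two parts of each job end together. Hezarkhani and Kubiak~\cite{HK15} show that it stays optimal when preemption is allowed.

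Dereniowski and Kubiak~\cite{DK16} introduce weights and several shared processors. Their main theorem states that the resulting problem is strongly NP-hard, even with weights equal to processing times. Their proof, the only one we know of, has three stages. A sequence of schedule transformations first shows that some optimal schedule is synchronized. The job orders in the relevant optimal schedules are then shown to be V-shaped and reversible. Finally, in a reduction from Numerical 3-Dimensional Matching, four arguments that move or exchange jobs fix the number, the types and the order of the jobs on each shared processor. Their later papers~\cite{DK17,DK18} quote the theorem and develop exact and approximation algorithms for related problems.

We prove the same theorem without these three stages of structural analysis. From~\cite{DK16} we keep the source problem, the use of three jobs of nearly equal lengths $\alpha,\beta,\gamma$ on each shared processor, and the key observation that the objective then contains the square of $\alpha+2\beta+\gamma$. Two things make the proof shorter. First, we bound arbitrary feasible schedules directly by adding up linear inequalities, so no schedule is ever transformed. The idea that a fixed order of private completion times makes the problem linear appears in~\cite{DK18}, where it yields a linear program for a related model. Second, we centre the square at its target value. What remains is a constant plus a decreasing function of the middle job's length, so a single identity determines the types of the jobs, their positions and the matching.

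Section~\ref{sec:problem} states the problem and Section~\ref{sec:ineq} derives the inequalities. Section~\ref{sec:hard} proves the hardness theorem, assuming only the strong NP-completeness of Numerical 3-Dimensional Matching. Section~\ref{sec:other}, which that proof does not use, recovers the other two principal results of~\cite{DK16}. Section~\ref{sec:concl} recalls what is open.

\section{Problem formulation} \label{sec:problem}

An instance has $m$ shared processors and a set $\jobs$ of $n$ jobs. Job $j$ has a processing time (or length) $p_j>0$, a weight $w_j\geq0$ and a private processor. A \emph{feasible schedule} $\cS$ assigns every job $j$ to one shared processor. It runs $j$ there in a possibly empty family of open intervals, and on its private processor in an interval $(0,C_j)$, for a total time of $p_j$. All intervals used on the same shared processor must be pairwise disjoint. Note that a job counts as assigned to a shared processor even if it receives no time on it.

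The \emph{overlap} $t_j$ is the amount of time in $(0,C_j)$ during which $j$ runs on its shared processor. The problem, called WSMP in~\cite{DK16}, is to maximize the \emph{total weighted overlap}
\[\tct{\cS}=\sum_{j\in\jobs}w_jt_j.\]
Its decision version asks whether some feasible $\cS$ has $\tct{\cS}\geq K$ for a given $K$.

\section{A simple observation about feasible schedules} \label{sec:ineq}

\begin{lemma} \label{lem:ineq}
Let $1,\ldots,k$ be jobs that a feasible schedule assigns to the same shared processor, numbered so that $C_1\leq\cdots\leq C_k$. Then
\begin{equation} \label{eq:ineq}
t_1+\cdots+t_{i-1}+2t_i\leq p_i \qquad\text{for each } i\in\{1,\ldots,k\}.
\end{equation}
Conversely, for any jobs $1,\ldots,k$, each non-negative solution of~\eqref{eq:ineq} is the vector of overlaps of a feasible schedule of these jobs with one shared processor.
\end{lemma}
\begin{proof}
Write $T_i=t_1+\cdots+t_i$ and $T_0=0$. The overlaps of jobs $1,\ldots,i$ occupy disjoint parts of $(0,C_i)$, so $T_i\leq C_i\leq p_i-t_i$. This is~\eqref{eq:ineq}. For the converse, run job $i$ in $(T_{i-1},T_i)$ on the shared processor and in $(0,p_i-t_i)$ on its private one. By~\eqref{eq:ineq}, the second interval contains the first.
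\end{proof}

Inequality~\eqref{eq:ineq} can be written as $T_i\leq(T_{i-1}+p_i)/2$. Hence, by induction,
\begin{equation} \label{eq:geom}
t_1+\cdots+t_k\leq\frac{p_k}{2}+\frac{p_{k-1}}{4}+\cdots+\frac{p_1}{2^k},
\end{equation}
with equality if all of~\eqref{eq:ineq} are tight. The case of equality is the formula of~\cite{VA07,HK15} for synchronized schedules.

\section{WSMP is strongly NP-hard} \label{sec:hard}

An instance of Numerical 3-Dimensional Matching (N3DM) consists of three lists $(x_i)$, $(y_i)$, $(z_i)$ of $m$ positive integers each, and an integer $b$. A solution is a partition of the $3m$ entries into $m$ triples, each having one entry from every list and sum $b$. Deciding whether a solution exists is strongly NP-complete~\cite[problem SP16]{GJ79}. We assume that all entries are less than $b$, since otherwise there is no solution.

Set
\[P=224mb,\qquad M=P-8b,\qquad D=4M+10b.\]
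Take $m$ shared processors and three sets $X,Y,Z$ of $m$ jobs each, with lengths
\[M+2(x_i+b),\qquad M+y_i,\qquad M+2(z_i+3b),\]
respectively. Let $w_j=p_j$ for every job. All lengths lie between $M$ and $P$, the jobs of $Y$ are strictly shorter than all others, and
\begin{equation} \label{eq:ratio}
\frac{M}{P}=1-\frac{1}{28m}>\frac34.
\end{equation}

An \emph{arrangement} is a partition of the $3m$ jobs into $m$ ordered triples. We denote the lengths in a triple by $(\alpha,\beta,\gamma)$. The \emph{value} of an arrangement is the sum, over its triples, of
\[f(\alpha,\beta,\gamma)=\frac{\alpha^2+\beta^2+\gamma^2}{2}-\frac{2\alpha\beta+2\beta\gamma+\alpha\gamma}{8}.\]
The proof has two steps. Lemma~\ref{lem:triples} passes from schedules to arrangements, and Lemma~\ref{lem:square} passes from arrangements to N3DM.

\begin{lemma} \label{lem:triples}
The maximum total weighted overlap equals the maximum value of an arrangement.
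\end{lemma}
\begin{proof}
Given an arrangement, assign each triple to its own shared processor and solve~\eqref{eq:ineq} with equality:
\[t_1=\frac{\alpha}{2},\qquad t_2=\frac{2\beta-\alpha}{4},\qquad t_3=\frac{4\gamma-2\beta-\alpha}{8}.\]
These numbers are positive by~\eqref{eq:ratio}, and $\alpha t_1+\beta t_2+\gamma t_3=f(\alpha,\beta,\gamma)$. By Lemma~\ref{lem:ineq}, some feasible schedule therefore attains the value of the arrangement. Since $t_1+t_2+t_3=(\alpha+2\beta+4\gamma)/8\geq\frac78M$, this value is at least $\frac78mM^2$.

Now let $\cS$ be any feasible schedule. Suppose first that it assigns three jobs to every shared processor. Ordering them as in Lemma~\ref{lem:ineq} gives an arrangement in which each triple satisfies
\[2t_1\leq\alpha,\qquad t_1+2t_2\leq\beta,\qquad t_1+t_2+2t_3\leq\gamma.\]
Multiply these inequalities by $(4\alpha-2\beta-\gamma)/8$, $(2\beta-\gamma)/4$ and $\gamma/2$, respectively, which are positive by~\eqref{eq:ratio}. Their sum is then $\alpha t_1+\beta t_2+\gamma t_3\leq f(\alpha,\beta,\gamma)$. Thus $\tct{\cS}$ is at most the value of this arrangement.

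Otherwise some shared processor is assigned at least four jobs. By~\eqref{eq:geom}, a processor with $k$ jobs contributes at most $P^2(1-2^{-k})$ to $\tct{\cS}$. For every integer $k\geq0$ we have $1-2^{-k}\leq(k+4)/8$, and for $k\geq4$ the two sides differ by at least $1/16$. Summing over the $m$ processors, which hold $3m$ jobs, we get
\[\tct{\cS}\leq P^2\Bigl(\frac{7m}{8}-\frac1{16}\Bigr)
=\frac78mP^2\Bigl(1-\frac1{14m}\Bigr)
<\frac78mP^2\Bigl(1-\frac1{28m}\Bigr)^2=\frac78mM^2.\]
So $\tct{\cS}$ is less than the value of every arrangement.
\end{proof}

Let $g(p)=9p^2-2Dp$ and $h(p)=3p^2-2Dp+D^2$, and define the threshold $K$ by
\[16K=\sum_{j\in\jobs}g(p_j)+\sum_{j\in Y}h(p_j).\]

\begin{lemma} \label{lem:square}
Some arrangement has value at least $K$ if and only if the \textup{N3DM} instance has a solution.
\end{lemma}
\begin{proof}
Completing the square gives
\begin{align*}
16f(\alpha,\beta,\gamma)&=9(\alpha^2+\beta^2+\gamma^2)+3\beta^2-(\alpha+2\beta+\gamma)^2\\
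&=g(\alpha)+g(\beta)+g(\gamma)+h(\beta)-(\alpha+2\beta+\gamma-D)^2.
\end{align*}
Sum this over the triples of an arrangement. The terms with $g$ always add up to $\sum_{j\in\jobs}g(p_j)$. The function $h$ is strictly decreasing for $p\leq D/3$, and $D/3>4M/3>P$. As $Y$ consists of the $m$ shortest jobs, the terms with $h$ add up to at most $\sum_{j\in Y}h(p_j)$, with equality exactly when the middle jobs are those of $Y$. Hence the value is at least $K$ if and only if every triple has its middle job in $Y$ and satisfies $\alpha+2\beta+\gamma=D$.

For a triple with its middle job in $Y$ we have, in terms of the corresponding N3DM entries,
\[\frac{\alpha+2\beta+\gamma-D}{2}=
\begin{cases}
x+y+x'-3b<0 & \text{if both outer jobs are in } X,\\
z+y+z'+b>0 & \text{if both outer jobs are in } Z,\\
x+y+z-b & \text{if one is in } X \text{ and the other in } Z.
\end{cases}\]
This vanishes exactly when the three entries come from three different lists and sum to $b$. Thus an arrangement of value at least $K$ gives a solution, and a solution, with each triple ordered as $(x,y,z)$, gives an arrangement of value $K$.
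\end{proof}

The two lemmas yield the main theorem of~\cite{DK16}.

\begin{theorem} \label{thm:hard}
\textup{WSMP} is strongly \textup{NP}-hard, even if $w_j=p_j$ for every job $j$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:triples} and~\ref{lem:square}, a feasible schedule with $\tct{\cS}\geq K$ exists if and only if the N3DM instance has a solution. The lengths, the weights and $16K$ are integers, computable in polynomial time and bounded by a polynomial in $m$ and $b$. If an integer threshold is required, multiply all lengths and weights by $4$ and use $16K$.
\end{proof}

\section{Synchronized schedules and equal weights} \label{sec:other}

We return to arbitrary instances and derive two further results of~\cite{DK16} from Lemma~\ref{lem:ineq}. Formally, a schedule is \emph{synchronized} if every job $j$ that receives time on a shared processor runs there in a single interval, which ends at $C_j$.

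\begin{theorem}
Every instance of \textup{WSMP} has an optimal schedule that is synchronized.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ineq}, the overlap vectors of feasible schedules form a finite union of bounded polytopes, so optimal schedules exist. Choose one with the fewest jobs of positive overlap. Consider a shared processor, and let $1,\ldots,k$ be its jobs of positive overlap, numbered as in the lemma. Let $t^*$ be a vertex that maximizes $\sum_i w_it_i$ over the polytope in $\mathbb{R}^k$ given by~\eqref{eq:ineq} and $t\geq0$. Reschedule these jobs with overlaps $t^*$ as in the proof of the lemma, and run any other jobs assigned to this processor only privately.

The schedule is still optimal, so all $t_i^*$ are positive by our choice. At least $k$ constraints are tight at a vertex, and these can only be the $k$ inequalities~\eqref{eq:ineq}. Thus the two parts of each of the $k$ jobs end together. Repeat this for every shared processor.
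\end{proof}

\begin{theorem}
\textup{WSMP} with equal weights can be solved in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
It suffices to maximize $\sum_jt_j$. Sort the lengths as $q_1\geq\cdots\geq q_n$. For any feasible schedule, summing~\eqref{eq:geom} over the shared processors bounds $\sum_jt_j$ by a linear combination of the lengths in which each of the coefficients $\frac12,\frac14,\ldots$ occurs at most $m$ times. The $r$-th largest coefficient is therefore at most $2^{-\lceil r/m\rceil}$, and the rearrangement inequality gives
\[\sum_{j\in\jobs}t_j\leq\sum_{r=1}^n q_r\,2^{-\lceil r/m\rceil}.\]
Now deal the sorted jobs cyclically to the shared processors. On each processor number them from shortest to longest and solve~\eqref{eq:ineq} with equality. By induction, $T_{i-1}\leq T_i=(T_{i-1}+p_i)/2\leq p_i$, so the solution is non-negative and Lemma~\ref{lem:ineq} turns it into a schedule. This schedule makes~\eqref{eq:geom} tight on every processor and hence attains the bound. After sorting, it takes $O(n)$ arithmetic operations to compute.
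\end{proof}

\section{Conclusions and open problems} \label{sec:concl}

The inequalities~\eqref{eq:ineq} describe all attainable overlaps, and the three principal results of~\cite{DK16} follow from them by elementary calculations. Like the original reduction, ours needs a number of shared processors that grows with the input. It therefore does not decide the conjecture of~\cite{DK16} that one shared processor already gives an NP-hard problem, nor the question of~\cite{DK17} about a fixed number of shared processors.

\end{document}
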